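\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RQ}{\mathsf{RQPEA}}
\newcommand{\s}{\mathsf s}
\newcommand{\QED}{\hfill$\Box$\bigskip}

\begin{document}

\title{How many variables and transpositions in a polyadic axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-polyadic equality algebras are cylindric algebras with further
operations, the transpositions, each of which interchanges two
coordinates. Andr\'eka, N\'emeti and Tuza proved that in finite
dimensions greater than two, every equational axiom system for the
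representable algebras has members in which arbitrarily many
variables occur together with a transposition, a cylindrification and
a diagonal constant. They asked whether this holds in infinite
dimensions. We prove that it does, and that the same equations must
also contain arbitrarily many different transpositions. In
particular, finitely many schemata cannot axiomatize the
transpositions over the representable cylindric algebras. The proof
applies the sensitive cuts of Andr\'eka and N\'emeti to a relation
that is symmetric in all of its infinitely many arguments. A
representation theorem shows that symmetry of this kind is
unavoidable: where it is absent, equations in three variables already
imply representability.
\end{abstract}

\section{Introduction}

The two classical algebraic versions of first order logic are
Tarski's cylindric algebras and Halmos' polyadic algebras. Both have
operations for the connectives and the quantifiers, and both can have
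constants for equality. Polyadic algebras also have operations for
renaming individual variables. If only finitely many variables are
renamed or quantified at a time, one speaks of quasi-polyadic
equality algebras \cite{Hal}. These can be presented as cylindric
algebras with one more family of operations, the transpositions
$p_{ij}$, see \cite{ST}. The dimension $\alpha$ is the number of
individual variables. We write $\RCA_\alpha$ and $\RQ_\alpha$ for the
varieties generated by the concrete algebras of $\alpha$-place
relations of the two kinds. Their members are called representable.

For $\alpha\ge3$ these varieties are hard to axiomatize. Monk
\cite{Monk} and Johnson \cite{Jo} proved the first theorems of this
kind. Andr\'eka \cite{A97} showed that no bound can be put on the
number of algebraic variables in an equational axiom system for
$\RCA_\alpha$. Johnson asked in 1969 whether the transpositions add
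to the difficulty: can they be described by finitely many equations
once all the equations of $\RCA_\alpha$ are given? The question
reappears as \cite[Problem 5.8]{HMTII}. For finite $\alpha\ge3$,
Andr\'eka, N\'emeti and Tuza \cite[Theorem 2]{ANT} gave a strong
negative answer. Every equational axiom system for the representable
algebras contains, for each $n$, an equation in which more than $n$
variables occur together with a transposition, a cylindrification and
a diagonal constant. They pose it as an open problem whether the
finiteness of $\alpha$ can be dropped from this theorem.

For infinite dimension, Andr\'eka, N\'emeti and Sayed Ahmed
\cite{ANS} constructed a nonrepresentable quasi-polyadic equality
algebra whose cylindric reduct is representable. Thus the usual
axioms for the transpositions do not suffice. A preprint of Sayed
Ahmed \cite{Sayed} addresses the companion question of axiomatizing
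the diagonal constants over the other operations; we do not use it.

There is a reason to expect the number of variables to behave
differently in infinite dimension. To prove a lower bound on it, one
builds a nonrepresentable algebra whose subalgebras with few
generators are representable. In \cite{A97,ANT} this is done by
splitting an atom into many parts, so that few elements cannot tell
all the parts apart. But if the atom has infinitely many images under
permutations of the coordinates, then a single element can store each
part in a different image. This element and the atom generate all the
parts, and the argument collapses.

We solve the problem of \cite{ANT} in the affirmative. We also get a
conclusion that has no counterpart in a fixed finite dimension: the
number of variables and the number of different transpositions in a
single axiom are simultaneously unbounded.

Our starting point is the construction by which Andr\'eka and
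N\'emeti \cite{AN} counted the subvarieties of $\RCA_\alpha$. They
work with the sequences that differ from a fixed one at finitely many
places. There a parity taken over all coordinates makes sense, and
they use it to cut a relation into parts that no cylindrification can
distinguish. They call this a sensitive cut, and use it to tie
information to three particular coordinates. We apply it to a
relation $T$ that treats all coordinates alike, so that it has no
other images in which parts could be stored. The base is divided into
blocks of size $m$, and $T$ consists of sequences that meet each
block once, except for one block which they miss. This $T$ has a
symmetric sensitive cut into $m$ parts. For suitable $m$ it has
sensitive cuts into $2m$ parts that are symmetric in any $k$
prescribed coordinates. It has no cut into $2m$ parts that is both
sensitive and symmetric in all coordinates.

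Several other tools are borrowed. Splitting of atoms goes back to
\cite[2.6.12]{HMTI}. Its use for counting variables, and the
multiplication of points that represents a diagonal-free reduct, are
from \cite{A97}. The idea of declaring that a transposition fixes the
parts, and refuting this by a colouring argument, is from \cite{ANT}.
The new ingredients are the relation $T$, a device that lets
equations bound the size of its lines, and the partly symmetric cuts.

After fixing notation, we prove the main theorem in
section~\ref{main-sec}. Section~\ref{over-sec} draws consequences for
Johnson's question and for finite dimensions.
Section~\ref{counter-sec} shows that every construction proving the
main theorem must have a symmetric part resembling $T$.

\subsection{Background}

Let $\alpha$ be an ordinal. A \emph{polyadic-type algebra} has the
form
\[ \Aa=\langle A,+,-,c_i,d_{ij},p_{ij}\rangle_{i,j\in\alpha,\ i\ne j}, \]
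where the \emph{cylindrifications} $c_i$ and the
\emph{transpositions} $p_{ij}=p_{ji}$ are unary operations and the
\emph{diagonals} $d_{ij}=d_{ji}$ are constants. We omit the trivial
symbols $p_{ii}$ and $d_{ii}$. The symbols $\cdot,0,1,\le$ have their
Boolean meaning. For finite $\Gamma\subseteq\alpha$, $c_{(\Gamma)}$
is the composite of the $c_i$ with $i\in\Gamma$.

If $s$ is a sequence, $s(i/a)$ is the result of changing its $i$-th
term to $a$. The permutation interchanging $i$ and $j$ is $[i,j]$. A
permutation is \emph{finite} if it moves finitely many points. For
$o\in{}^\alpha U$, the \emph{weak space} determined by $o$ is the set
of those $s\in{}^\alpha U$ that differ from $o$ at finitely many
places. If $V$ is ${}^\alpha U$ or a weak space in it, then $\Pp(V)$
is the Boolean algebra of all subsets of $V$ with the operations
\begin{gather*}
c_iX=\{s(i/a):s\in X,\ a\in U\},\qquad d_{ij}=\{s\in V:s_i=s_j\},\\
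p_{ij}X=\{s\in V:s\circ[i,j]\in X\}.
\end{gather*}

An equation is \emph{valid} if it holds in $\Pp({}^\alpha U)$ for all
$U$. As in \cite{ANT}, an algebra is \emph{representable} if it
satisfies all valid equations, and $\RQ_\alpha$ is the class of these
algebras. An \emph{equational axiom system} for $\RQ_\alpha$ is a set
of equations whose models are exactly the representable algebras. The
equations of $\RCA_\alpha$ are the valid equations without
transpositions. If $V$ is a weak space, then $X\mapsto X\cap V$ is a
homomorphism from $\Pp({}^\alpha U)$ onto $\Pp(V)$, so $\Pp(V)$ is
representable.

Let $T$ be a set of sequences and $s\in T$. The \emph{$i$-line} of
$T$ through $s$ is the set of members of $T$ of the form $s(i/a)$. A
map $\chi:T\to J$ is a \emph{sensitive cut} if it maps every line of
$T$ onto $J$. In that case
\begin{equation}\label{cut-eq}
c_i(\chi^{-1}[S])=c_iT\quad\text{for all $i$ and all nonempty }S\subseteq J.
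\end{equation}
For $|J|=2$ this is the notion used in \cite{AN}. We say that $\chi$
\emph{respects} $p_{ij}$ if $p_{ij}T=T$ and
$\chi(s\circ[i,j])=\chi(s)$ for all $s\in T$.

\section{Number of variables and transpositions in the axioms of
$\RQ_\alpha$}\label{main-sec}

The problem in \cite{ANT} asks for the following statement with one
transposition in place of more than $n$.

\begin{thm}\label{main-thm}{\rm (Solution of the problem on infinite
dimensions in \cite{ANT})} Let $\alpha$ be infinite and let $\Sigma$
be an equational axiom system for $\RQ_\alpha$. For every $n<\omega$,
some member of $\Sigma$ contains more than $n$ variables, more than
$n$ different transpositions, a cylindrification and a diagonal
constant.
\end{thm}

We derive it from the existence of suitable algebras.

\begin{thm}\label{alg-thm}
Let $k$ be an odd natural number, let $q=2^{1+k(k+1)/2}$, and let
$\alpha\ge q+3$ be finite or infinite. There is a nonrepresentable
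polyadic-type algebra $\Aa$ of dimension $\alpha$ that satisfies each
valid equation having at least one of the following properties.
\begin{description}
\item{\rm(i)} It has at most $k$ variables.
\item{\rm(ii)} It contains no cylindrification.
\item{\rm(iii)} It contains no diagonal constant.
\item{\rm(iv)} Its transpositions use at most $k$ indices altogether.
\end{description}
\end{thm}

To get Theorem~\ref{main-thm}, take $k=2n+1$. Some member of $\Sigma$
fails in $\Aa$. It is valid, so it has none of the properties
(i)--(iv). In particular, its transpositions use more than $2n+1$
indices, so there are more than $n$ of them.

Theorem~\ref{alg-thm} is proved in
subsections~\ref{const-sec}--\ref{eq-sec}. We split an atom $T$ of a
set algebra into $q$ parts and let all transpositions fix all parts.
For each of (i)--(iv) we find a concrete cut that realizes as much of
this as the equation can see. Finally we write down a valid equation
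saying that no cut realizes all of it.

\subsection{Construction of the algebra $\Aa$}\label{const-sec}

Fix $k,q,\alpha$ as in Theorem~\ref{alg-thm}. Let $K=\{0,\dots,k\}$,
and let $I$ consist of the two-element subsets of $K$ and one further
element $*$. Let $G$ be the vector space of all functions from $I$ to
the two-element field, and put
\[ M=\Big\{u\in G:\sum_{e\ne *}u(e)=0\Big\},\qquad m=|M|. \]
Then $|G|=q=2m$ and $m\ge2^k$.

Let $\alpha^+=\alpha\cup\{\infty\}$, where $\infty$ is a new largest
element. For $c\in\alpha^+$ we call $\{c\}\times M$ the
\emph{$c$-th block}. A \emph{triple} is a three-element subset of
$\alpha^+$. The base set $U$ is the disjoint union of
$\alpha^+\times M$ and the set of triples. Let
$V\subseteq{}^\alpha U$ be the weak space determined by
$o=\langle(i,0):i\in\alpha\rangle$. Define
\begin{align*}
T&=\{s\in V:\text{the terms of $s$ lie in pairwise different blocks}\},\\
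E&=\{s\in V:\text{$s_0$ and $s_1$ lie in the same block}\},\\
F&=\{s\in V:\text{$s_1$ is a triple and }s_0\in s_1\times M\}.
\end{align*}
In particular, no term of a member of $T$ is a triple.

If $s\in T$ agrees with $o$ outside a finite set $D$, then its terms
at $D$ occupy all but one of the blocks indexed by $D\cup\{\infty\}$.
Hence the members of $T$ are exactly the sequences
\begin{equation}\label{form-eq}
s=\langle(\sigma(i),u_i):i\in\alpha\rangle,
\end{equation}
where $\sigma$ is a finite permutation of $\alpha^+$, each $u_i$ is
in $M$, and only finitely many $u_i$ are nonzero. The sequence $s$
determines $\sigma$, and $\sigma(\infty)$ is the index of the block
that $s$ misses.

The $i$-line through $s$ consists of two \emph{halves} of $m$ points
each. The permutation is $\sigma$ on one half and
$\sigma\circ[i,\infty]$ on the other. On each half $u_i$ runs through
$M$, while the $u_j$ with $j\ne i$ are constant on the whole line.

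\begin{lem}\label{atom-lem}
There is a subalgebra $\Bb$ of $\Pp(V)$ that contains $T,E,F$ and in
which $T$ is an atom. Further, $p_{ij}T=T$ for all distinct $i,j$.
\end{lem}

\noindent{\bf Proof.} Let $\Pi$ be the group of those permutations of
$U$ that act by
\[ (c,u)\mapsto(\sigma(c),u+h_c)\ \text{ on the blocks},\qquad
w\mapsto\sigma[w]\ \text{ on the triples}, \]
where $\sigma$ is a finite permutation of $\alpha^+$ and the
$h_c\in M$ are zero for all but finitely many $c$. Each $\pi\in\Pi$
fixes all but finitely many terms of $o$. So
$X\mapsto\{\pi\circ s:s\in X\}$ is an automorphism of $\Pp(V)$. Let
$\Bb$ be the subalgebra of sets fixed by all these automorphisms. It
contains $E$ and $F$. By \eqref{form-eq}, $T$ is the $\Pi$-orbit of
$o$, so it is an atom of $\Bb$. The last statement is clear from the
definition of $T$.\QED

For a nonempty finite set $J$, we define the algebra $\Aa(J)$ in
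which $T$ is split into parts indexed by $J$. Its elements are the
pairs $(b,S)$ with $b\in B$, $b\cap T=\emptyset$ and $S\subseteq J$.
The Boolean operations act componentwise, with unit $(V-T,J)$. For
$b\in B$ let
\[ \iota(b)=\begin{cases}(b-T,J)&\text{if }T\subseteq b,\\
(b,\emptyset)&\text{if }T\cap b=\emptyset.\end{cases} \]
The remaining operations are
\[ c_i(b,S)=\begin{cases}\iota(c_i(b\cup T))&\text{if }S\ne\emptyset,\\
\iota(c_ib)&\text{if }S=\emptyset,\end{cases}\qquad
p_{ij}(b,S)=(p_{ij}b,S), \]
and the diagonals are the $\iota(d_{ij})$. By Lemma~\ref{atom-lem}
these are well defined, and $\iota$ embeds $\Bb$ into $\Aa(J)$. The
algebra of Theorem~\ref{alg-thm} is
\[ \Aa=\Aa(G). \]

\subsection{Representing subalgebras and reducts of $\Aa$}

\begin{lem}\label{emb-lem}
Let $\chi:T\to J$ be onto. Then $h(b,S)=b\cup\chi^{-1}[S]$ is a
Boolean embedding of $\Aa(J)$ into $\Pp(V)$ that preserves the
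diagonals and each transposition respected by $\chi$. If $\chi$ is a
sensitive cut, then $h$ preserves the cylindrifications, too.
\end{lem}

\noindent{\bf Proof.} The fibres of $\chi$ partition $T$ into
nonempty sets, so $h$ is a Boolean embedding. We have $h(\iota(b))=b$
for $b\in B$, so the diagonals are preserved. If $\chi$ respects
$p_{ij}$, then $p_{ij}$ fixes each $\chi^{-1}[S]$, so $h$ preserves
$p_{ij}$. The last statement follows from \eqref{cut-eq}.\QED

\begin{lem}\label{easy-lem}
$\Aa$ satisfies each valid equation with property {\rm(i)},
{\rm(ii)} or {\rm(iii)}.
\end{lem}

\noindent{\bf Proof.} (i) The second components of $k$ elements of
$\Aa$ generate a partition $J$ of $G$ with $|J|\le2^k\le m$. The
pairs $(b,S)$ in which $S$ is a union of members of $J$ form a
subalgebra isomorphic to $\Aa(J)$, and it contains the given
elements. Choose a surjection $f:M\to J$ and, for $s$ as in
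\eqref{form-eq}, put
\[ \chi(s)=f\Big(\sum_{i\in\alpha}u_i\Big). \]
This map respects all transpositions, and it maps each half of each
line onto $J$. By Lemma~\ref{emb-lem}, $\Aa(J)$ is representable. So
a valid equation holds at the given $k$ elements.

(ii) Choose a surjection $f:\alpha^+\to G$ and put
$\chi(s)=f(\sigma(\infty))$. This map is onto $G$ and respects all
transpositions. So the cylindrification-free reduct of $\Aa$ embeds
into that of $\Pp(V)$.

(iii) Let $V'\subseteq{}^\alpha(U\times G)$ be the weak space
determined by $\langle(o_i,0):i\in\alpha\rangle$. For $s\in V'$, let
$\pi(s)\in V$ be the sequence of first components of $s$, and let
$\chi(s)\in G$ be the sum of its second components. The map
$X\mapsto\pi^{-1}[X]$ is a Boolean embedding of $\Pp(V)$ into
$\Pp(V')$ that preserves all $c_i$ and $p_{ij}$. The restriction of
$\chi$ to $T'=\pi^{-1}[T]$ respects all transpositions. It is a
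sensitive cut, because a second component can be changed freely
without leaving $T'$. As in Lemma~\ref{emb-lem},
\[ (b,S)\mapsto\pi^{-1}[b]\cup\{s\in T':\chi(s)\in S\} \]
embeds the diagonal-free reduct of $\Aa$ into that of $\Pp(V')$.\QED

\subsection{A sensitive cut symmetric in $k$ coordinates}

For (iv) we need a cut that is a bijection on every line. The sum of
the $u_i$ separates the points within a half, and the parity of
$\sigma$ separates the two halves. However, every transposition
changes this parity. We therefore let different coordinates of $G$
separate the halves of different lines. (On the $k$ symmetric
coordinates, the parts of such a cut are H-designs; for related
constructions see \cite{Pot}.)

\begin{lem}\label{design-lem}
Let $\Gamma\subseteq\alpha$ and $|\Gamma|=k$. There is a sensitive
cut $\chi:T\to G$ that respects $p_{ij}$ for all distinct
$i,j\in\Gamma$.
\end{lem}

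\noindent{\bf Proof.} For $a\in K$, let $v_a\in G$ be the
characteristic function of the set of pairs that contain $a$. Let
$v_*\in G$ take the value 1 exactly at $*$ and at $\{0,1\}$. Since
$k$ is odd, none of these vectors is in $M$.

Let $s\in T$ be as in \eqref{form-eq}. Number the $k+1$ elements of
$\sigma[\Gamma\cup\{\infty\}]$ by $0,\dots,k$ in increasing order.
For $i\in\Gamma\cup\{\infty\}$, let $r(i)\in K$ be the number given
to $\sigma(i)$. To each $i\in\alpha$ we assign $\ell_i\in I$ and
$w_i\in G$ by
\[ (\ell_i,w_i)=\begin{cases}
(\{r(i),r(\infty)\},\ v_{r(i)})&\text{if }i\in\Gamma,\\
(*,\ v_*)&\text{if }i\notin\Gamma.\end{cases} \]
In both cases $w_i(\ell_i)=1$. Hence the linear map
$u\mapsto u+u(\ell_i)w_i$ takes $M$ into the hyperplane
\[ H(\ell_i)=\{g\in G:g(\ell_i)=0\}. \]
It is injective on $M$ because $w_i\notin M$. So it is a bijection
from $M$ onto $H(\ell_i)$. Put $\bar u_i=u_i+u_i(\ell_i)w_i$.

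Next we define $\kappa\in G$, depending on $\sigma$ only. For
distinct $a,b\in K$, let $\kappa(\{a,b\})=1$ iff
$r(\infty)=\max\{a,b\}$. Let $\kappa(*)$ be the parity of $\sigma$
plus the number of pairs $i<j$ in $\Gamma$ with
$\sigma(i)>\sigma(j)$, taken modulo 2. Finally, put
\[ \chi(s)=\kappa+\sum_{i\in\alpha}\bar u_i . \]
Only finitely many terms of this sum are nonzero.

Let $i,j\in\Gamma$ be distinct, and pass from $s$ to $s\circ[i,j]$.
This interchanges $\bar u_i$ and $\bar u_j$, and it leaves
$r(\infty)$ and the other $\bar u_l$ unchanged. Both summands of
$\kappa(*)$ change parity, so $\kappa$ is unchanged. Thus $\chi$
respects $p_{ij}$.

Now consider an $i$-line, for any $i\in\alpha$. On either half,
$\sigma$ is constant and only $u_i$ varies. So $\chi$ maps that half
onto a coset of $H(\ell_i)$. We compare the two halves.

If $i\in\Gamma$, then passing to the other half interchanges $r(i)$
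and $r(\infty)$. So $\ell_i$ stays the same and $\kappa(\ell_i)$
changes. If $i\notin\Gamma$, then $\ell_i=*$ on both halves. The
parity of $\sigma$ changes while its restriction to $\Gamma$ does
not, so again $\kappa(\ell_i)$ changes.

On the other hand, $\bar u_j(\ell_i)$ is the same on the two halves
for every $j$. For $j=i$ it is 0. For $j\ne i$ outside $\Gamma$, the
vector $\bar u_j$ depends on $u_j$ only. For $j\ne i$ in $\Gamma$, on
both halves $\ell_i$ is either $*$ or a pair not containing $r(j)$.
So $w_j(\ell_i)=0$ and $\bar u_j(\ell_i)=u_j(\ell_i)$.

Therefore $\chi$ maps the two halves onto different cosets of
$H(\ell_i)$, and it maps the line onto $G$.\QED

By Lemmas~\ref{emb-lem} and \ref{design-lem}, $\Aa$ satisfies each
valid equation with property (iv).

\subsection{A valid equation that fails in $\Aa$}\label{eq-sec}

The equation has to express that the lines of $T$ have at most $q$
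points. We cannot compare points of a line by copying them to spare
coordinates, because $T$ depends on all coordinates. This is what the
triples are for. Two coordinates suffice to say that the values
available at places $0,1$ are covered by one triple. The counting is
then done with $E$ and $F$, which depend on two coordinates only.

Let $\Delta=\{0,\dots,q+2\}$. We use the variables $y,z$ and $x_g$
for $g\in G$, and write $t$ for $\sum_{g\in G}x_g$. For distinct
$i,j\in\Delta$, choose a permutation $\rho$ of $\Delta$ with
$\rho(0)=i$ and $\rho(1)=j$. Let $y_{ij}$ be a term, built from $y$
by transpositions with indices in $\Delta$, that denotes
$\{s:s\circ\rho\in y\}$ in set algebras. Define $z_{ij}$ likewise.
Consider the following conditions, where all indices range over
$\Delta$, $i\ne j$, and $g,g'\in G$ are distinct.
\begin{gather}
x_g\cdot x_{g'}=0,\qquad t\le c_ix_g,\qquad p_{ij}x_g=x_g,\qquad
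t\cdot d_{ij}=0,\label{c1}\\
c_iy=y\quad\text{and}\quad c_iz=z\qquad\text{for }i\ge2,\label{c2}\\
t=c_0t\cdot c_1t\cdot-y,\label{c3}\\
t\le c_1(-c_0(c_1t\cdot-z)),\label{c4}\\
\prod_{i<j\le m}-d_{ij}\cdot\prod_{i\le m}y_{i,q+1}=0,\label{c5}\\
\prod_{i<j\le q}-d_{ij}\cdot z_{q+1,q+2}\cdot
\prod_{i\le q}(z_{i,q+2}\cdot-y_{i,q+1})=0.\label{c6}
\end{gather}
These are finitely many conditions, and by Boolean algebra each can
be put in the form $\tau=0$. Let $\varepsilon$ be the sum of these
terms $\tau$. Our equation is
\begin{equation}\label{master-eq}
t\le c_{(\Delta)}\varepsilon .
\end{equation}

\begin{lem}\label{fail-lem}
Equation \eqref{master-eq} fails in $\Aa$.
\end{lem}

\noindent{\bf Proof.} Let $x_g=(\emptyset,\{g\})$, $y=\iota(E)$ and
$z=\iota(F)$. Then $t=\iota(T)\ne0$, so it suffices to verify
\eqref{c1}--\eqref{c6}. Condition \eqref{c1} follows from the
definition of $\Aa$, as the members of $T$ have no repetitions. The
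other conditions can be checked in $\Bb$, where \eqref{c2} is clear.

Let $s\in c_0T\cap c_1T$. The terms $s_i$ with $i\ge2$ lie in
different blocks and miss exactly three blocks, and $s_0,s_1$ lie in
these three. So $s\in T$ iff $s\notin E$, which gives \eqref{c3}.

For \eqref{c4}, let $s\in T$ and let $w$ be the triple that indexes
these three blocks. If $s(1/w)(0/a)\in c_1T$, then $a\in w\times M$,
that is, $s(1/w)(0/a)\in F$.

Finally, \eqref{c5} holds because a block has $m$ elements, and
\eqref{c6} holds because removing one block from a union of three
leaves $q$ elements.\QED

\begin{lem}\label{valid-lem}
Equation \eqref{master-eq} is valid.
\end{lem}

\noindent{\bf Proof.} Suppose that under some evaluation in
$\Pp({}^\alpha W)$ a sequence belongs to $t$ but not to
$c_{(\Delta)}\varepsilon$. Restricting to the sequences that agree
with it outside $\Delta$ gives a map onto $\Pp({}^\Delta W)$ that
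preserves the Boolean operations and all operations with indices in
$\Delta$. So we may work in $\Pp({}^\Delta W)$, and assume that
\eqref{c1}--\eqref{c6} hold and $t\ne\emptyset$.

By \eqref{c2}, there are binary relations $Y,Z$ on $W$ with
$y=\{s:Y(s_0,s_1)\}$ and $z=\{s:Z(s_0,s_1)\}$. Call $g$ the
\emph{colour} of the members of $x_g$. By \eqref{c1}, each member of
$t$ has exactly one colour, and permuting its terms gives a member of
$t$ of the same colour.

First we show that
\begin{equation}\label{rainbow-eq}
\text{each line of $t$ has exactly one point of each colour.}
\end{equation}
Let $s\in t$. By \eqref{c4}, there is $w\in W$ such that $Z(a,w)$
whenever $s(0/a)\in c_1t$. Since $s\circ[0,1]\in t$, we have
$s(0/s_1)\in c_1t$, and so $Z(s_1,w)$. If $s(0/a)\in t$, then
$Z(a,w)$ holds, and $Y(a,s_1)$ fails by \eqref{c3}. By \eqref{c6}
there are at most $q$ such elements $a$. Thus the 0-lines have at
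most $q$ points, and by the symmetry of $t$ so do all lines. By
$t\le c_ix_g$, each line has points of all $q$ colours. This proves
\eqref{rainbow-eq}.

Fix $s\in t$. Its 0-line has $q>m$ points, so by \eqref{c5} there is
$a\in W$ such that $s(0/a)\in t$ and $Y(a,s_0)$ fails. We claim that
\begin{equation}\label{all-eq}
s(i/a)\in t\quad\text{for all }i\in\Delta .
\end{equation}
Consider $s'=\langle a,s_0,s_2,s_3,\dots\rangle$. It is in $c_1t$
because $s(0/a)\in t$, it is in $c_0t$ because $s\circ[0,1]\in t$,
and it is not in $y$. By \eqref{c3}, $s'\in t$. Hence
$s(1/a)=s'\circ[0,1]\in t$. For $i>1$, apply this argument to
$s\circ[1,i]$, which satisfies the same assumptions, and interchange
the places $1$ and $i$ in the result. This proves \eqref{all-eq}.

Let $i<j\le q$. The sequence
\[ s(j/a)\circ[i,j]=s(i/a)(j/s_i) \]
has the colour of $s(j/a)$ and lies on the $j$-line through $s(i/a)$.
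It differs from $s(i/a)$, since $s_i\ne s_j$ by \eqref{c1}. By
\eqref{rainbow-eq}, then, $s(i/a)$ and $s(j/a)$ have different
colours. So $s(0/a),\dots,s(q/a)$ have $q+1$ different colours,
although there are only $q$.\QED

By Lemmas~\ref{fail-lem} and \ref{valid-lem}, $\Aa$ is not
representable. This completes the proofs of Theorems~\ref{alg-thm}
and \ref{main-thm}.

\begin{rem}{\rm
(i) Theorem~\ref{main-thm} cannot be strengthened to require many
different cylindrifications or diagonals. Indeed,
$c_ix=p_{0i}c_0p_{0i}x$ for $i\ne0$, and each $d_{ij}$ is obtained
from $d_{01}$ by transpositions. Once these equations are taken as
axioms, all other axioms can be rewritten to use only $c_0$ and
$d_{01}$.

(ii) Theorem~\ref{main-thm} also holds for axiom systems of prenex
universal sentences. This is because we proved (i)--(iv) by embedding
subalgebras or reducts of $\Aa$ into representable algebras or their
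reducts.}
\end{rem}

\section{The transpositions over $\RCA_\alpha$}\label{over-sec}

In infinite dimension, Johnson's question has to be put in terms of
schemata. By a \emph{schema} we mean the set of equations obtained
from a single equation by renaming its indices injectively in all
possible ways.

\begin{cor}
Let $\alpha$ be infinite and $n<\omega$. The equations of
$\RCA_\alpha$, the valid equations with at most $n$ variables, and
the valid equations with at most $n$ different transpositions do not
together axiomatize $\RQ_\alpha$. In particular, $\RQ_\alpha$ cannot
be axiomatized by adding finitely many schemata to the equations of
$\RCA_\alpha$.
\end{cor}

\noindent{\bf Proof.} None of the listed equations is of the kind
required by Theorem~\ref{main-thm}. The members of finitely many
schemata have boundedly many variables.\QED

In \cite{ANT}, nonrepresentability is detected by the single
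transposition $p_{01}$. Our algebras show that in large finite
dimensions, too, many transpositions have to be treated together.

\begin{cor}
Let $2^{1+(n+1)(2n+1)}+3\le\alpha<\omega$. Every equational axiom
system for $\RQ_\alpha$ has a member containing more than $n$
variables and more than $n$ different transpositions.
\end{cor}

\noindent{\bf Proof.} Apply Theorem~\ref{alg-thm} with $k=2n+1$.\QED

\section{Counterpoint: algebras for which three variables
suffice}\label{counter-sec}

We now show that the symmetry of $T$ was needed. In this section
$\alpha$ is infinite, and $\Aa$ is any polyadic-type algebra
satisfying all valid equations with at most three variables. Then
$\Aa$ satisfies the Boolean and cylindric axioms. Its transpositions
generate an action $\sigma\mapsto\s_\sigma$ of the finite
permutations of $\alpha$ by Boolean automorphisms, with
$\s_\sigma c_ix=c_{\sigma(i)}\s_\sigma x$ and
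$\s_\sigma d_{ij}=d_{\sigma(i)\sigma(j)}$. The laws of calculation
used below also follow from valid equations in at most three
variables.

For finite $\Gamma\subseteq\alpha$, let $Z_\Gamma$ be the Boolean
algebra of those $z\in A$ for which $c_{(\Gamma)}z=z$. The finite
permutations of $\alpha-\Gamma$ act on $Z_\Gamma$, and hence on its
ultrafilters.

\begin{defi}
An ultrafilter of $Z_\Gamma$ is \emph{indiscernible} if it is fixed
by all even finite permutations of $\alpha-\Gamma$ and contains
$-d_{ij}$ for all distinct $i,j\in\alpha-\Gamma$.
\end{defi}

In the algebra of section~\ref{main-sec}, each part of $T$ generates
such an ultrafilter, with $\Gamma=\emptyset$.

\begin{thm}\label{rep-thm}
Let $\alpha$ be infinite and let $\Aa$ satisfy all valid equations
with at most three variables. If no $Z_\Gamma$ has an indiscernible
ultrafilter, then $\Aa$ is representable.
\end{thm}

\noindent{\bf Proof.} Suppose that $\Aa$ is not representable. Then
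there are a valid equation $\tau(x_1,\dots,x_N)=0$ and elements
$\bar a$ with $\tau(\bar a)\ne0$. Let $\Gamma$ be the set of indices
occurring in $\tau$. For $z\in Z_\Gamma$ and distinct $i,j\in\Gamma$
we have $c_i(z\cdot x)=z\cdot c_ix$ and
$p_{ij}(z\cdot x)=z\cdot p_{ij}x$. So induction on terms gives
\begin{equation}\label{rel-eq}
z\cdot\tau(b_1,\dots,b_N)=z\cdot\tau(z\cdot b_1,\dots,z\cdot b_N).
\end{equation}

Call $z\in Z_\Gamma$ \emph{movable} if it has $N$ pairwise disjoint
images $\s_{\sigma_1}z,\dots,\s_{\sigma_N}z$. We claim that
\begin{equation}\label{pack-eq}
z\cdot\tau(\bar b)=0\quad\text{for all movable $z$ and all }\bar b.
\end{equation}
Put $y=\sum_l\s_{\sigma_l}(z\cdot b_l)$. Then
$z\cdot b_l=z\cdot\s_{\sigma_l}^{-1}y$ for each $l$. Hence
$\tau(z\cdot b_1,\dots,z\cdot b_N)=0$ is an instance of a valid
equation in the two variables $y,z$. Now \eqref{pack-eq} follows from
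\eqref{rel-eq}.

Let $\zeta$ be an ultrafilter of $Z_\Gamma$ containing
$c_{(\Gamma)}\tau(\bar a)$. Each member of $\zeta$ meets
$\tau(\bar a)$, so none is movable. It follows that $\zeta$ has fewer
than $N$ images under the finite permutations of $\alpha-\Gamma$.
Indeed, if $\s_{\sigma_1}[\zeta],\dots,\s_{\sigma_N}[\zeta]$ were
distinct, we could choose pairwise disjoint
$z_l\in\s_{\sigma_l}[\zeta]$, and
$\prod_l\s_{\sigma_l}^{-1}z_l\in\zeta$ would be movable.

The even finite permutations of $\alpha-\Gamma$ form an infinite
simple group. Such a group has no proper subgroup of finite index, so
it fixes $\zeta$. This group is 2-transitive on $\alpha-\Gamma$.
Hence either $\zeta$ is indiscernible, or it contains $d_{ij}$ for
all distinct $i,j\notin\Gamma$. It remains to exclude the second
case.

In that case choose $j\notin\Gamma$ and an $N$-element set
$D\subseteq\alpha$ disjoint from $\Gamma\cup\{j\}$. Put
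$\delta=\prod_{i\in D}d_{ij}\in\zeta$ and
$b_l=c_{(D)}(\delta\cdot a_l)$. Then
$\delta\cdot b_l=\delta\cdot a_l$, so $b=\tau(\bar b)$ is nonzero by
\eqref{rel-eq}. Also $c_{(D)}b=b$, since the same holds for each
$b_l$ and $D$ is disjoint from $\Gamma$. The $N$ elements
\[ e_i=-d_{ij}\cdot\prod_{l\in D-\{i\}}d_{lj}\qquad(i\in D) \]
of $Z_\Gamma$ are pairwise disjoint images of one another. By
\eqref{pack-eq}, $b\cdot e_i=0$, and so $b\cdot c_{(D)}e_i=0$. Since
$c_{(D)}e_i=c_0(-d_{01})$, this means that $b\le w$, where
$w=-c_0(-d_{01})$.

In a set algebra, $w$ is nonzero only when the base has one element.
So the equations $w\cdot c_ix=w\cdot x=w\cdot p_{il}x$ and
$w\le d_{il}$ are valid. They give
$w\cdot\tau(\bar b)=w\cdot\tau'(\bar b)$, where $\tau'$ is the
Boolean term obtained from $\tau$ by deleting cylindrifications and
transpositions and replacing diagonals by 1. Since $\tau=0$ holds
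over a one-element base, $\tau'=0$ is a Boolean identity. Thus
$b=w\cdot b=0$, a contradiction.\QED

\end{document}
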